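\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{ques}{Question}
\newtheorem*{rem}{Remark}
\newtheorem*{convent}{Conventions}

\newcommand{\const}{\mathrm{const}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\title{A short proof of the homotopy invariance of the loop product and string bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen, Klein and Sullivan proved that an orientation preserving homotopy
equivalence of closed manifolds preserves the loop product and the string
bracket, in any multiplicative homology theory. We give a proof that uses only
formal properties of the cap product. One homology class is capped with the
Thom classes of both manifolds. In one order this computes the loop product of
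the first manifold, and in the other order that of the second.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed smooth $n$-manifold, oriented with respect to a
multiplicative homology theory $h_*$, and let $LM$ be its free loop space.
Intersecting two families of loops at their basepoints, and then
concatenating, gives the loop product
\[
\mu\colon h_*(LM)\otimes h_*(LM)\la h_*(LM)
\]
of degree $-n$. Combining it with the rotation of loops gives the
Batalin--Vilkovisky ($BV$) structure on $h_*(LM)$ and the string bracket on
$h^{S^1}_*(LM)=h_*(ES^1\times_{S^1}LM)$. These operations are due to Chas and
Sullivan \cite{CS}; for general $h_*$ see Cohen and Jones \cite{CJ}.

The manifold structure enters through the Thom class $u_M$ of the diagonal,
which lies in $h^n(M\times M,M\times M-\Delta)$. A homotopy equivalence
$f\colon M\to N$ need not send distinct points to distinct points, so it gives
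no map with which to compare $u_M$ and $u_N$. This suggests the following.

\begin{ques}
{\sl Can the loop products of $M$ and $N$ be compared without first comparing
their Thom classes?}
\end{ques}

We show that they can, and so obtain a short proof of the main theorem of
\cite{CKS}.

\begin{theorem}[Cohen--Klein--Sullivan]\label{main}
Let $f\colon M\to N$ be a homotopy equivalence of closed $h_*$-oriented
$n$-manifolds such that $f_*[M]=[N]$. Then
\[
(Lf)_*\colon h_*(LM)\la h_*(LN)
\]
is an isomorphism of rings and of $BV$ algebras, and
\[
(Lf)_*\colon h^{S^1}_*(LM)\la h^{S^1}_*(LN)
\]
is an isomorphism of graded Lie algebras.
\end{theorem}

Several proofs are known. The original one uses relative Poincar\'e embeddings
to show that the complement of the diagonal in $M\times M\times D^k$ is a
homotopy invariant for large $k$. Crabb \cite{Cr} identifies loop homology with
a fiberwise Pontrjagin ring, and Naef and Safronov \cite{NS} use duality for
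local systems. Gruher and Salvatore \cite[Proposition 23]{GS} embed $M$ in
$N\times S^k$, show that the collapse gives a map of ring spectra
$LN^{-TN}\to (f^*LN)^{-TM}$, and compare its effect in homology with that of
$f$. There are also proofs by cochain algebra in the simply connected case
\cite{FT}, and by Morse homology \cite{Ri}. The closest to ours was sketched by
Naef, Rivera and Wahl \cite[Theorem 4.11]{NRW} and carried out by Wahl
\cite[Theorem B]{Wa}, for ordinary chains. It factors an embedding
$M\to M\times N\times D^k$ in two ways and compares the results by the
uniqueness of tubular neighborhoods.

The argument given here needs no auxiliary embedding, no comparison of normal
bundles, no Thom spectra and no twisted or fiberwise duality theorem. The map
$f$ is not even made smooth. The idea is that capping with $u_M$ undoes the
cross product with $[M]$, and that, since $f_*[M]=[N]$, so does capping with
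the pullback of $u_N$. One then imitates the proof that inverses are unique:
\[
u_N=(u_M\cdot[M])\cdot u_N=u_M\cdot([M]\cdot u_N)=u_M .
\]
Here the two bracketings become the two orders in which one can cap with two
cohomology classes.

In Section 1 we state an invariance theorem for intersection maps and deduce
Theorem \ref{main} from it. Section 2 proves that theorem.

\begin{rem}
The ingredients are old. Playing two operations with a common unit against
each other is the device of Eckmann and Hilton \cite{EH}. Recording
intersections in a path space goes back to Hatcher and Quinn \cite{HQ}; see
\cite{Ko,Ts} for coincidences. The description of $\mu$ by a cap product and
short geodesics is that of \cite{HW}. Theorem \ref{int} is a version for $h_*$
of the result of \cite{NRW,Wa} just mentioned, and the computation in Lemma
\ref{unit} resembles the one by which Wahl identifies the class
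$(f\times1)^*u_N$. What I have not found in the literature is the double
intersection argument of \S\ref{proof}.
\end{rem}

\begin{convent}
The theory $h_*$ is represented by a ring spectrum $h$. We take $h$ to be
homotopy commutative until \S\ref{noncomm}, where this assumption is removed.
Homology and cohomology are defined on all pairs of spaces by CW
approximation, so they invert weak equivalences and satisfy excision for open
covers. We use the standard naturality and associativity properties of products
(\cite[Part III, \S9]{Ad}, \cite[Chapter 13]{Sw}), among them
\begin{equation}\label{slant}
(\pr_X)_*\bigl(c\cap(a\times\xi)\bigr)=(c/a)\cap\xi
\end{equation}
for $c\in h^*(A\times X)$, $a\in h_*(A)$ and $\xi\in h_*(X)$.

An orientation of $M$ is a fundamental class $[M]\in h_n(M)$. The
corresponding Thom class $u_M\in h^n(M\times M,M\times M-\Delta)$ is the one
whose image in $h^n(M\times M)$ satisfies
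\begin{equation}\label{norm}
u_M/[M]=1\in h^0(M)
\end{equation}
(\cite[Part III, \S10]{Ad}, \cite[Chapter 14]{Sw}). By \eqref{slant}, this says
that $[M]$ is a left unit for the intersection product. Other sign conventions
change $\mu$ by a sign depending only on $n$ and the degrees, which does not
affect Theorem \ref{main}.

Paths and loops are continuous. We write $*$ for concatenation, $\bar\omega$
for the reverse of $\omega$, and $\const$ for a constant path.
\end{convent}

\section{A question about intersection maps}

Let $X$ be a space and let $K\subset V\subset X$, with $K$ closed and $V$ open.
A class $c\in h^n(X,X-K)$ defines a cap product with values in the homology of
$V$,
\[
c\cap-\colon\ h_*(X)\la h_*(X,X-K)\cong h_*(V,V-K)\la h_{*-n}(V).
\]
Composing with $h_*(V)\to h_*(X)$ gives the ordinary cap product with the image
of $c$ in $h^n(X)$.

Choose a Riemannian metric on $M$, and let $U\subset M\times M$ be the set of
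pairs at distance less than $\epsilon$, where $\epsilon>0$ is smaller than the
injectivity radius. Given two maps $p,q\colon X\to M$, form their homotopy
equalizer
\[
E(p,q)=\{(x,\omega)\in X\times M^{[0,1]} : \omega(0)=p(x),\ \omega(1)=q(x)\}.
\]
Put $K=(p,q)^{-1}(\Delta)$ and $V=(p,q)^{-1}(U)$. Let $\sigma\colon V\to E(p,q)$
pair a point $x$ with the shortest geodesic from $p(x)$ to $q(x)$.

\begin{definition}
The \emph{intersection map} of $p$ and $q$ is
\[
I_M(p,q)\colon h_*(X)\la h_{*-n}(E(p,q)),\qquad
\xi\longmapsto\sigma_*\bigl((p,q)^*u_M\cap\xi\bigr).
\]
\end{definition}

Intersection maps are natural in $X$. That is, a map $g\colon Y\to X$ induces
$\tilde g\colon E(pg,qg)\to E(p,q)$, $(y,\omega)\mapsto(g(y),\omega)$, and
\begin{equation}\label{nat}
I_M(p,q)\circ g_*=\tilde g_*\circ I_M(pg,qg).
\end{equation}
Indeed, the sets that belong to $(pg,qg)$ are $g^{-1}K$ and $g^{-1}V$, and
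$\sigma g=\tilde g\sigma$ on the latter, so this is the naturality of the cap
product. The real question is whether intersection maps are natural in $M$.
The answer, proved in Section 2, is as follows.

\begin{theorem}\label{int}
Let $f\colon M\to N$ be as in Theorem \ref{main}, and let $p,q\colon X\to M$ be
any maps. Define $F\colon E(p,q)\to E(fp,fq)$ by $F(x,\omega)=(x,f\omega)$. Then
\[
F_*\circ I_M(p,q)=I_N(fp,fq).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{int}]
Take $X=LM\times LM$, with $p(\alpha,\beta)=\alpha(0)$ and
$q(\alpha,\beta)=\beta(0)$. Then $K=LM\times_MLM$, and $V$ is a tubular
neighborhood of $K$, with projection $r\colon V\to K$. Let $j\colon K\to LM$ be
concatenation. By definition \cite{CJ,CKS}, $\mu(a,b)$ is obtained from
$a\times b$ by applying the Pontrjagin--Thom collapse, the Thom isomorphism and
$j_*$. In the notation above,
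\[
\mu(a,b)=j_*r_*\bigl((p,q)^*u_M\cap(a\times b)\bigr).
\]
Define
\[
J_M\colon E(p,q)\la LM,\qquad
(\alpha,\beta,\omega)\longmapsto\alpha*\omega*\beta*\bar\omega .
\]
On $K$, the maps $jr$ and $J_M\sigma$ differ only by the insertion of constant
paths. As $K\subset V$ is a homotopy equivalence, they are homotopic on $V$.
Therefore
\[
\mu(a,b)=(J_M)_*\,I_M(p,q)(a\times b).
\]

Let $p_N,q_N\colon LN\times LN\to N$ be the evaluation maps for $N$, and put
$g=Lf\times Lf$. Then $p_Ng=fp$, $q_Ng=fq$ and
$Lf\circ J_M=J_N\circ\tilde g\circ F$. Theorem \ref{int} and \eqref{nat} give
\begin{align*}
(Lf)_*\mu(a,b)
&=(J_N)_*\,\tilde g_*\,I_N(fp,fq)(a\times b)\\
&=(J_N)_*\,I_N(p_N,q_N)\bigl((Lf)_*a\times(Lf)_*b\bigr)
=\mu\bigl((Lf)_*a,(Lf)_*b\bigr).
\end{align*}
Since $Lf$ is a homotopy equivalence, $(Lf)_*$ is a ring isomorphism.

The rest follows, as in \cite{CKS}, from the equivariance of $Lf$. The $BV$
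operator sends $a$ to the image of $[S^1]\times a$ under the action map
$S^1\times LM\to LM$, so it commutes with $(Lf)_*$. The string bracket is
\[
[a,b]=\pm\,\mathrm{proj}_*\,\mu(\mathrm{tr}\,a,\mathrm{tr}\,b),
\]
where $\mathrm{proj}$ and $\mathrm{tr}$ are the projection and the transfer of
the principal circle bundle $ES^1\times LM\to ES^1\times_{S^1}LM$, and the sign
depends only on $n$ and the degrees. Now $Lf$ induces a map of principal circle
bundles, so it commutes with $\mathrm{proj}_*$ and $\mathrm{tr}$, and hence
with the bracket. This map is a weak equivalence on total spaces and therefore
on base spaces, so it induces an isomorphism on $h_*^{S^1}$.
\end{proof}

\section{Double intersections and the proof of Theorem \ref{int}}

Whenever a space is given with a projection to $X$, we regard maps defined on
$X$ as defined on that space too, under the same names.

\subsection{Two properties of intersection maps}

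Suppose we are given $p_1,q_1\colon X\to M$ and $p_2,q_2\colon X\to N$. The space
\[
Z=E(p_1,q_1)\times_XE(p_2,q_2)
\]
is the homotopy equalizer of $p_2$ and $q_2$ on $E(p_1,q_1)$, and also that of
$p_1$ and $q_1$ on $E(p_2,q_2)$. So the two intersection maps can be composed in
either order.

\begin{lemma}\label{comm}
As maps $h_*(X)\to h_{*-2n}(Z)$,
\[
I_N(p_2,q_2)\circ I_M(p_1,q_1)=(-1)^n\,I_M(p_1,q_1)\circ I_N(p_2,q_2).
\]
\end{lemma}

\begin{proof}
Let $c_1=(p_1,q_1)^*u_M$ and $c_2=(p_2,q_2)^*u_N$, and let
$\sigma_i\colon V_i\to E(p_i,q_i)$ be the maps given by shortest geodesics. By
\eqref{nat} with $g=\sigma_1$, the composite on the left sends $\xi$ to the
image of
\[
c_2\cap(c_1\cap\xi)=(c_2\cup c_1)\cap\xi\ \in\ h_*(V_1\cap V_2)
\]
under $(\sigma_1,\sigma_2)\colon V_1\cap V_2\to Z$. In the same way, the
composite on the right sends $\xi$ to the image of $(c_1\cup c_2)\cap\xi$.
Finally, $c_2\cup c_1=(-1)^nc_1\cup c_2$.
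\end{proof}

The second property says that intersection undoes the cross product with
$[M]$. It is the only place where the hypotheses on $f$ are used. Write
$\pi\colon M\times X\to M$ for the projection. For $q\colon X\to M$, the
homotopy equalizer $E(f\pi,fq)$ consists of the triples $(y,x,\omega)$ in which
$y\in M$, $x\in X$, and $\omega$ is a path in $N$ from $f(y)$ to $fq(x)$. Define
\[
s_q\colon X\la E(f\pi,fq),\qquad s_q(x)=(q(x),x,\const).
\]

\begin{lemma}\label{unit}
Let $f$ be as in Theorem \ref{main}. For every $\xi\in h_*(X)$,
\[
I_N(f\pi,fq)\bigl([M]\times\xi\bigr)=(s_q)_*\xi .
\]
\end{lemma}

\begin{proof}
The projection $\rho\colon E(f\pi,fq)\to X$ is a fibration: it is the pullback
along $fq$ of the mapping path fibration of $f$. Its fibers are homotopy fibers
of the equivalence $f$, so $\rho$ is a weak equivalence. It is therefore enough
to check the equation after applying $\rho_*$. The right side becomes $\xi$,
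because $\rho s_q$ is the identity. By \eqref{slant} and the naturality of the
slant product, the left side becomes
\[
(\pr_X)_*\bigl((f\times fq)^*u_N\cap([M]\times\xi)\bigr)
=(fq)^*\bigl(u_N/f_*[M]\bigr)\cap\xi .
\]
This is $\xi$ too, since $u_N/f_*[M]=u_N/[N]=1$ by \eqref{norm}.
\end{proof}

\subsection{Application to $[M]\times\xi$ and a proof of Theorem \ref{int}}
\label{proof}

\begin{proof}[Proof of Theorem \ref{int}]
On $M\times X$ we have the pair of maps $(\pi,p)$ to $M$ and the pair
$(f\pi,fq)$ to $N$. The space $Z$ of Lemma \ref{comm} consists of the
quadruples $(y,x,\lambda,\omega)$ in which
\[
\lambda\text{ is a path in $M$ from $y$ to $p(x)$},\qquad
\omega\text{ is a path in $N$ from $f(y)$ to $fq(x)$}.
\]
Define
\[
\theta\colon Z\la E(fp,fq),\qquad
\theta(y,x,\lambda,\omega)=(x,\,f\bar\lambda*\omega).
\]
Given $\xi\in h_*(X)$, we apply the two intersection maps to $[M]\times\xi$ in
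both orders, and then apply $\theta_*$.

\medskip\noindent
\emph{Intersecting in $M$ first.} Lemma \ref{unit}, for the identity map of
$M$, shows that the first intersection gives $(s_p)_*\xi$. Composition with
$s_p$ turns $(f\pi,fq)$ into $(fp,fq)$. So by \eqref{nat} the second
intersection gives the image of $I_N(fp,fq)\xi$ under
\[
E(fp,fq)\la Z,\qquad(x,\omega)\longmapsto(p(x),x,\const,\omega).
\]
Followed by $\theta$, this map is $(x,\omega)\mapsto(x,\const*\omega)$, which is
homotopic to the identity. The outcome is $I_N(fp,fq)\xi$.

\medskip\noindent
\emph{Intersecting in $N$ first.} Lemma \ref{unit}, for $f$, shows that the
first intersection gives $(s_q)_*\xi$. Composition with $s_q$ turns $(\pi,p)$
into $(q,p)$. So by \eqref{nat} the second intersection gives the image of
$I_M(q,p)\xi$ under
\[
E(q,p)\la Z,\qquad(x,\lambda)\longmapsto(q(x),x,\lambda,\const).
\]
Followed by $\theta$, this map is $(x,\lambda)\mapsto(x,f\bar\lambda*\const)$.
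That is homotopic to $FR$, where $R\colon E(q,p)\to E(p,q)$ reverses paths. The
outcome is $F_*R_*I_M(q,p)\xi$.

\medskip
By Lemma \ref{comm},
\begin{equation}\label{key}
I_N(fp,fq)\,\xi=(-1)^n\,F_*R_*\,I_M(q,p)\,\xi .
\end{equation}
When $f$ is the identity map of $M$, this reads
$I_M(p,q)\xi=(-1)^nR_*I_M(q,p)\xi$. Substituting that into \eqref{key} gives
$I_N(fp,fq)\xi=F_*I_M(p,q)\xi$.
\end{proof}

This completes the proof of Theorem \ref{main} for homotopy commutative $h$.

\subsection{Noncommutative ring spectra}\label{noncomm}

The $BV$ and Lie structures belong to the commutative case. But the product,
the $BV$ operator and the bracket are defined for any homotopy associative ring
spectrum $h$, and $(Lf)_*$ still preserves them. Commutativity was used only in
Lemma \ref{comm}, and we can avoid it by letting one of the two Thom classes act
from the right. A prime will mark a product formed with the opposite
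multiplication of $h$.

First, there is a class $v\in h^n(M\times M,M\times M-\Delta)$ with
$v/'[M]=1$. To see this, put $w=u_M/'[M]\in h^0(M)$. In a chart at a point
$y\in M$, the classes $u_M$ and $[M]$ restrict to elements $e$ and $d$ of
$\pi_0h$. Here $e$ is a unit because $u_M$ is a Thom class, and $ed=1$ by
\eqref{norm}. So $w$ restricts at $y$ to $de=1$. Since $M$ has a finite cover by
contractible open sets, $1-w$ is nilpotent. Thus $w$ is invertible, and we take
$v=u_M\cup\pr_2^*(w^{-1})$.

Next, let $k=h\wedge h$, with $h$ acting from the left and from the right on the
\emph{first} factor. Classes in $h^*$ then act on $k_*$ by two cap products,
$\cap$ and $\cap'$. Define $I_M$ and $I_N$ on $k_*$ as before, and define $I'_M$
by using $v$ and $\cap'$ in place of $u_M$ and $\cap$. All three satisfy
\eqref{nat}. Left and right multiplication commute, so Lemma \ref{comm} holds
for $I'_M$ and $I_N$. For $\xi\in h_*(X)$ we have the external products
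$[M]\wedge\xi\in k_*(M\times X)$ and $1\wedge\xi\in k_*(X)$, and \eqref{slant}
becomes
\[
(\pr_X)_*\bigl(c\cap([M]\wedge\xi)\bigr)=(c/[M])\cap(1\wedge\xi),
\]
and likewise with primes. The proof of Lemma \ref{unit} therefore gives
\[
I_N(f\pi,fq)([M]\wedge\xi)=(s_q)_*(1\wedge\xi),\qquad
I'_M(\pi,p)([M]\wedge\xi)=(s_p)_*(1\wedge\xi).
\]
The computation of \S\ref{proof}, applied to $[M]\wedge\xi$, now yields
\[
I_N(fp,fq)(1\wedge\xi)=(-1)^n\,F_*R_*\,I'_M(q,p)(1\wedge\xi).
\]
Comparing with the case in which $f$ is the identity eliminates $I'_M$, and
leaves $I_N(fp,fq)(1\wedge\xi)=F_*I_M(p,q)(1\wedge\xi)$. The multiplication
$k\to h$ is a map of left $h$-modules and sends $1\wedge\xi$ to $\xi$. Applying
it proves Theorem \ref{int}, and hence Theorem \ref{main}, for every ring
spectrum $h$. \qed

\end{document}
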